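\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,parskip,geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\DD}{\mathcal{D}_{LR}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dg}[1]{\mathbf{#1}}
\newcommand{\cone}[1]{[\mathbf{0},\mathbf{#1}]}
\newcommand{\lr}{\leq_{LR}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\pz}{$\Pi^0_1$\ }

\title{Second-order arithmetic in the degrees of relative randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

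\begin{document}
\maketitle
\begin{abstract}
We show that the first-order theory of the LR degrees, which order oracles by their power to detect non-randomness, is computably isomorphic to true second-order arithmetic. We also show that lowness for $\Omega$ is first-order definable in this order. The coding uses joins with random reals. Its correctness is certified by an infinite initial segment, which can be found below every complete theory of arithmetic that is low for $\Omega$.
\end{abstract}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A real that encodes a complete extension of Peano arithmetic, a \emph{$\PA$ real}, computes a member of every nonempty \pz class. In particular it computes a Martin-L\"of random real. \citet{BW} proved that any random strictly below a $\PA$ real can be joined to its Turing degree by another random. Their work continues that of \citet{BLN}, who used \pz classes to study both the Turing degrees and an ordering that is defined by randomness itself:
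\[
x\lr y\iff \text{every $y$-random real is $x$-random.}
\]
This ordering, due to \citet{Nies05}, weakens Turing reducibility. Equivalently, it compares oracles by how well they compress strings. Let $\DD$ be the partial order of its degrees, and let $\cone{b}$ be the \emph{cone} of degrees below $\dg b$.

We ask how much can be said in terms of this order alone. For the Turing degrees, \citet{Simpson} showed that the first-order theory is as complex as it can be. We prove the same for relative randomness.

\begin{thm}\label{main}
The first-order theory of $\DD$ is computably isomorphic to true second-order arithmetic.
\end{thm}

The classical proofs do not transfer. In $\DD$ the operation $\oplus$ need not give a least upper bound, and most cones are uncountable. A real has a countable cone exactly when it is \emph{low for $\Omega$}, that is, when Chaitin's $\Omega$ is random relative to it. Our main step is to recognize these degrees from the order.

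\begin{thm}\label{defin}
The degrees that are low for $\Omega$ are first-order definable in $\DD$, without parameters.
\end{thm}

So every automorphism of $\DD$ preserves lowness for $\Omega$. Below such a degree, the order expresses all of second-order logic.

\begin{thm}\label{coding}
For each $n\geq1$ there is a formula $\rho_n(\dg x_1,\dots,\dg x_n;\bar{\dg p})$ in the language of order with the following property. If $\dg b$ is low for $\Omega$, then every subset of $\cone b^n$ is defined in $\DD$ by $\rho_n$, for some choice of $\bar{\dg p}$.
\end{thm}

To recognize countable cones we compare them with a countable set that the order can identify. Complete theories of arithmetic provide one.

\begin{thm}\label{chain}
There is a nonempty \pz class $\QQ$ such that the cone of every low for $\Omega$ member of $\QQ$ has order type $\omega+1$. Hence every $\PA$ real that is low for $\Omega$ computes a real with such a cone.
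\end{thm}

We review earlier work in \S\ref{back}. Theorem \ref{coding} is proved in \S\ref{joins}, Theorem \ref{chain} in \S\ref{segment}, and the first two theorems in \S\ref{remaining}. Some questions are discussed in \S\ref{concl}.

\section{Background and state-of-the-art}\label{back}
Random means Martin-L\"of random, and $K$ is prefix-free complexity. Degrees are LR degrees and are written in boldface. We refer to \citet{DH} for standard facts. These include van Lambalgen's theorem, Solovay tests, and the countability of each LR degree.

\subsection{Relative randomness and lowness for $\Omega$}
A real $x$ is \emph{$K$-trivial relative to $y$} if $K^y(x\restr n)\leq K^y(n)+O(1)$. We use the following results. Items (b), (c) and (d) are stated in relativized form.
\begin{enumerate}[(a)]
\item $x\lr y$ iff $K^y(n)\leq K^x(n)+O(1)$ \citep{KMS}. In particular, $\lr$ is arithmetical.
\item The following are equivalent: $x$ is $K$-trivial relative to $y$; $x\oplus y\lr y$; and $x\leq_T y\oplus r$ for some $(x\oplus y)$-random $r$ \citep{Nies05,HNS}.
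\item Let $(\lambda_r)$ be a bounded nondecreasing computable sequence of rationals. If $x$ is $K$-trivial relative to $y$, then $x$ has a $y$-computable approximation of finite total cost. Here a stage $r$ whose least changed position is $j<r$ costs $\lambda_r-\lambda_j$ \citep{NiesCost}.
\item There is a computable $g:\Nat\to\Nat$ such that $\sum_n2^{-g(n)}$ is finite and random. If this sum is $y$-random and $K^y(x\restr n)\leq g(n)+O(1)$, then $x$ is $K$-trivial relative to $y$ \citep{BDNM}.
\item Let $t$ be low for $\Omega$. Then every left-c.e.\ random real is $t$-random, $t'\equiv_T t\oplus\emptyset'$, and $t\oplus r$ is low for $\Omega$ for almost every $r$. Every nonempty \pz class has a member $d$ such that $t\oplus d$ is low for $\Omega$ \citep{NST,DHMN}.
\item $\cone b$ is countable iff $\dg b$ is low for $\Omega$ \citep{Miller,BL}.
\item If $x\leq_T y\oplus r$ for a positive-measure set of $r$, then $x\leq_T y$ \citep[see][]{DH}.
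\end{enumerate}

\subsection{Joins below a real that is low for $\Omega$}
Write $x\preccurlyeq y$ for $x\leq_T y\oplus\emptyset'$. The next lemma combines the facts above.

\begin{lem}\label{basic}
Let $t$ be low for $\Omega$ and let $x,y\lr t$. Then $x$ is $K$-trivial relative to $t$, $x\oplus y\lr t$, and
\[
x\lr y\iff x\preccurlyeq y.
\]
\end{lem}
\begin{proof}
By (a), $K^t(x\restr n)\leq K^x(x\restr n)+O(1)\leq K(n)+O(1)\leq g(n)+O(1)$. So $x$ is $K$-trivial relative to $t$ by (d) and (e), and $x\oplus t\equiv_{LR}t$ by (b). Applying this again with $y$ and $x\oplus t$ gives $x\oplus y\lr t$.

The real $y$ is low for $\Omega$. So if $x\lr y$, then $x$ is $K$-trivial relative to $y$, and $x\leq_T y'\equiv_T y\oplus\emptyset'$. Conversely, suppose $x\leq_T y\oplus\Omega$. Since $\Omega$ is $(x\oplus y)$-random, (b) gives $x\lr y$.
\end{proof}
Every degree in $\cone t$ is itself low for $\Omega$. So $\oplus$ gives least upper bounds \emph{within} $\cone t$, and this cone is a countable upper semilattice.

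\subsection{Structure of the LR degrees}
Earlier structural results on $\DD$ concern particular configurations:
\begin{itemize}
\item there are uncountably many degrees below that of $\emptyset'$ \citep{BLS};
\item there is a minimal pair of degrees \citep{BLN};
\item no two nonzero $\Delta^0_2$ degrees form a minimal pair \citep{Barm};
\item each finite distributive lattice arises from the LR degrees associated with some computable measure \citep{Porter}.
\end{itemize}
We know of no published result on the complexity of the theory of $\DD$. The corresponding problem for the $K$-degrees is discussed by \citet{Wang}.

Several ideas come from the Turing degrees. Lemma \ref{generic} uses the forcing of \citet{Spector}. Quantifying over ideals by exact pairs follows \citet{NS}. The coding in \S\ref{joins} is modelled on that of \citet{SW}. Their parameters are generic, and sufficiently generic reals are not low for $\Omega$, so we use random reals instead. \citet{GS} used \pz classes to find minimal Turing degrees below $\PA$ degrees. The random rules in \S\ref{segment} resemble the partition systems of \citet{BW}, and we derandomize them by conditional expectations \citep{ES}.

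\section{Coding by random joins}\label{joins}
\subsection{Outline of the proof}
We first show that any ideal of a countable cone is cut out by a single degree. Next we label the nodes of the binary tree with random bits. A real $g$, joined with the labelling, computes the labels along the path $g$. An oracle that does not compute $g$ computes nothing nontrivial from these labels. Together, the two facts define every upward closed subset of a countable cone. Arbitrary relations are then reduced to antichains.

\subsection{Cutting out ideals}
Let $\GG=(2^{<\omega})^{\Nat}$ be the product of discrete spaces. Given reals $(z_n)$ and $G\in\GG$, let $c_G$ be the real whose $n$th column is $z_n$, with its first $|G(n)|$ bits replaced by $G(n)$. The map $G\mapsto c_G$ is continuous, and $c_G$ computes each $z_n$.

\begin{lem}\label{generic}
If $x\not\lr z_0\oplus\dots\oplus z_n$ for all $n$, then $x\not\lr c_G$ for comeager many $G$.
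\end{lem}
\begin{proof}
By (a), it suffices to show that for each $e$ the set
\[
\{G:\forall k\ K^{c_G}(k)\leq K^x(k)+e\}
\]
is nowhere dense. Suppose it is dense in the open set given by fixing $G(0),\dots,G(n-1)$. Let $z=z_0\oplus\dots\oplus z_{n-1}$. Let $c(y)$ be the real which has the first $n$ columns so determined, followed by the columns of $y$.

For each $k$, consider the strings $\sigma$ such that a description of $k$ of length at most $K^x(k)+e$ converges relative to $c(y)$, using only the prefix $\sigma$ of $y$. This set of strings is $z$-c.e. It is dense, because any finite part of $y$ can be imposed by fixing more coordinates of $G$.

There is a noncomputable c.e.\ $K$-trivial set, and every noncomputable c.e.\ set computes a 1-generic. Relativizing to $z$, we get $y$ which is 1-generic relative to $z$ and satisfies $y\oplus z\lr z$. This $y$ meets all of the above sets. Hence $x\lr c(y)\leq_T y\oplus z\lr z$, a contradiction.
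\end{proof}

\begin{coro}\label{ideal}
If $\dg t$ is low for $\Omega$ and $I$ is an ideal of $\cone t$, then $I=\cone t\cap\cone c$ for some $\dg c$.
\end{coro}
\begin{proof}
Let $(z_n)$ list representatives of the degrees in $I$. Their finite joins have degrees in $I$ by Lemma \ref{basic}. Apply Lemma \ref{generic} to the countably many degrees in $\cone t\setminus I$.
\end{proof}

\subsection{Joining with a random labelling}
Fix reals $(g_i)$. For $F:\Nat\times2^{<\omega}\to\{0,1\}$ define reals $h_i$ by
\[
h_i(n)=F(i,g_i\restr n).
\]
Then $h_i\leq_T g_i\oplus F$. If $F$ is uniformly distributed, the $h_i$ are independent and uniformly distributed.

\begin{lem}\label{lock}
Suppose that $w$ computes none of $g_0,\dots,g_N$. For almost every $F$, each real that is computable from both $w\oplus F$ and $\emptyset'\oplus h_0\oplus\dots\oplus h_N$ is computable from $\emptyset'$.
\end{lem}
\begin{proof}
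Put $v=\emptyset'\oplus h_0\oplus\dots\oplus h_{N-1}$. By induction on $N$, it suffices to show that almost surely each such real is computable from $v$.

Otherwise there are Turing functionals $\Phi,\Psi$ for which the following set $E$ has positive measure. Writing $\varphi(F)=\Phi(w\oplus F)$ and $\psi(F)=\Psi(v\oplus h_N)$, the set $E$ consists of the $F$ for which $\varphi(F)=\psi(F)$ is total and not computable from $v$. By the Lebesgue density theorem, we can fix finitely many values of $F$ so that $E$ has conditional probability greater than $7/8$. All probabilities below are conditional on these values.

Let $n$ exceed the lengths of the strings at which $F$ has been fixed. Let $\nu\in2^n$. Define two variants of $F$, each with the same distribution as $F$:
\begin{itemize}
\item $F^*$ is obtained by resampling the values $F(N,\sigma)$ for all $|\sigma|\geq n$;
\item $F^\nu$ is obtained by resampling those of these values for which $\sigma$ does not extend $\nu$.
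\end{itemize}
With oracle $w$, search for $\nu$ and $m$ such that each of the following has probability greater than $3/4$:
\begin{enumerate}[(i)]
\item $\varphi(F)\restr m$ and $\varphi(F^\nu)\restr m$ are defined and equal;
\item $\varphi(F)\restr m$ and $\varphi(F^*)\restr m$ are defined and different.
\end{enumerate}
These conditions are c.e.\ in $w$.

The search terminates. If $\nu=g_N\restr n$, then passing to $F^\nu$ changes no $h_i$. So (i) holds for every $m$ whenever $F,F^\nu\in E$, which has probability greater than $3/4$. Passing to $F^*$ keeps $v$ and $h_N\restr n$, and resamples the rest of $h_N$. For $F\in E$, fact (g) shows that $\psi(F^*)=\psi(F)$ has probability zero. Since $F,F^*\in E$ with probability greater than $3/4$, the condition on (ii) holds for large $m$.

The search can only find $\nu=g_N\restr n$. For any other $\nu$, passing to $F^\nu$ also keeps $v$ and $h_N\restr n$, and resamples the rest of $h_N$. So $(\psi(F),\psi(F^\nu))$ and $(\psi(F),\psi(F^*))$ have the same distribution. By (i), the two components have equal $m$-bit prefixes with probability greater than $1/2$. By (ii), they have different $m$-bit prefixes with probability greater than $1/2$. This is impossible.

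So $w$ computes $g_N$, a contradiction.
\end{proof}

\begin{lem}\label{upset}
Let $\dg b$ be low for $\Omega$ and let $U$ be an upward closed subset of $\cone b$. There are $\dg t,\dg f,\dg c$ such that for all $\dg x\leq\dg b$,
\[
\dg x\in U\iff\exists\,\dg y\neq\dg0\ (\dg y\leq\dg c\ \text{ and }\ \dg y\leq\dg x\vee\dg f),
\]
where $\vee$ is the least upper bound within $\cone t$.
\end{lem}
\begin{proof}
For empty $U$ take $\dg t=\dg b$ and $\dg f=\dg c=\dg0$. Otherwise let $(g_i)$ list representatives of the degrees in $U$. Choose $F$ such that:
\begin{itemize}
\item $t=b\oplus F$ is low for $\Omega$, and no $h_i$ is computable from $\emptyset'$;
\item the conclusion of Lemma \ref{lock} holds for every $N$ and for $w=x\oplus\emptyset'$, whenever $x\lr b$ has degree outside $U$.
\end{itemize}
Almost every $F$ will do. Indeed there are countably many such $x$, and for each of them $g_i\not\preccurlyeq x$ by Lemma \ref{basic}. Let $\dg f$ be the degree of $F$. Each $h_i$ is below $t$, so by Corollary \ref{ideal} some $\dg c$ cuts out the ideal of $\cone t$ generated by the $h_i$.

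If $\dg x$ is the degree of $g_i$, then the degree of $h_i$ is a witness $\dg y$. If $\dg x\notin U$, then by Lemma \ref{basic} any witness satisfies $y\preccurlyeq x\oplus F$ and $y\preccurlyeq h_0\oplus\dots\oplus h_N$ for some $N$. Hence $y\leq_T\emptyset'$, and $\dg y=\dg0$ by Lemma \ref{basic}.
\end{proof}

\subsection{Proof of Theorem \ref{coding}}
An antichain is the set of minimal elements of its upward closure. So by Lemma \ref{upset}, one formula with parameters defines all antichains of all countable cones.

Let $(\dg a_{j,1},\dots,\dg a_{j,n})$ list the tuples of a relation $R\subseteq\cone b^n$. By (e) and (g) we can choose reals $(r_j)$ such that:
\begin{itemize}
\item $b^+=b\oplus\bigoplus_jr_j$ is low for $\Omega$;
\item $r_j\not\preccurlyeq b\oplus r_i$ for $i\neq j$;
\item if $x,y\lr b$ and $x\preccurlyeq y\oplus r_j$, then $x\preccurlyeq y$.
\end{itemize}
Take joins within $[\dg0,\dg b^+]$. By Lemma \ref{basic}, the sets
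\[
A_0=\{\dg r_j:j\}\quad\text{and}\quad A_k=\{\dg a_{j,k}\vee\dg r_j:j\}\quad(1\leq k\leq n)
\]
are antichains. Moreover, for $\dg x\leq\dg b$ we have $\dg x\vee\dg r_j\in A_k$ iff $\dg x=\dg a_{j,k}$. So $\bar{\dg x}\in R$ iff each $\dg x_k$ is below $\dg b$ and there is $\dg r\in A_0$ with $\dg x_k\vee\dg r\in A_k$ for all $k$. This is the formula $\rho_n$. \qed

\section{A chain below complete theories of arithmetic}\label{segment}
\subsection{Outline of the proof}
We build a \pz class in which the bit at each position is either left free, or is eventually made a function of earlier bits. The free positions follow the approximation of $\Omega$ at finer and finer scales.

A real below a low for $\Omega$ member of the class is the limit of an approximation of finite cost. Suppose that the approximations along two branches have recently come to disagree. If the disagreement lasts, the branches are separated for good. If it is removed, one of them pays. So such disagreements are rare on average. We \emph{mark} the branches involved, and keep only the reals that are marked on a set of intervals of finite total length. If such a real is low for $\Omega$, it is marked on only finitely many of the intervals that contain $\Omega$. This leaves the approximation few ways to behave.

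\subsection{Intervals and schemes}
Let $\theta_k=2^{-k(k+1)}$, so that $\theta_{k+1}=4^{-k-1}\theta_k$. A \emph{$k$-interval} is a set $[m\theta_k,(m+1)\theta_k)\subseteq[0,1)$ with $m\in\Nat$. Let $(\Omega_s)$ be a computable increasing sequence of nonnegative rationals with limit $\Omega$.

We list intervals $J_s$, starting with $J_0=[0,1)$. Suppose that $J_s$ is a $k$-interval.
\begin{itemize}
\item If its right endpoint exceeds $\Omega_s$, let $J_{s+1}$ be its leftmost $(k+1)$-subinterval.
\item Otherwise take the least $k'$ such that the $k'$-interval containing $J_s$ has right endpoint at most $\Omega_s$. Let $J_{s+1}$ be the next $k'$-interval to the right.
\end{itemize}
We call $k$ the \emph{level} $\ell(s)$ of $s$, and write $\lambda_s$ for the left endpoint of $J_s$. A number $p\leq s$ is \emph{open at $s$} if $J_s\subseteq J_p$, and \emph{closed at $s$} otherwise.

The list is a depth-first traversal from left to right. Since $\Omega$ is irrational, it has the following properties.
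\begin{itemize}
\item No interval is repeated, $(\lambda_s)$ is nondecreasing, and $\lambda_s<\Omega$.
\item A closed number stays closed. At stage $s$ there is exactly one open number of each level $\leq\ell(s)$.
\item The numbers that never close form a $\emptyset'$-computable sequence $u_0<u_1<\cdots$, where $J_{u_k}$ is the $k$-interval containing $\Omega$. In particular $\Omega-\lambda_{u_k}<\theta_k$.
\end{itemize}

Let $f$ be a length-preserving map on binary strings and let $x$ be a real. We say that $f$ \emph{changes at $j$ at stage $s$} along $x$ if $j<s-1$ and $f(x\restr(s-1))(j)\neq f(x\restr s)(j)$. Put $\cost_s(x)=\lambda_s-\lambda_j$ for the least such $j$, and $\cost_s(x)=0$ if there is none.

From each primitive recursive length-preserving map we obtain a \emph{scheme}: follow the map along a string until the total cost would exceed 1, and from then on only append zeros. Schemes form a uniformly computable list, and each satisfies $\sum_s\cost_s(x)\leq1$ for all $x$. The limit $f(x)=\lim_sf(x\restr s)$ always exists, since the cost of a late change at $j$ is bounded away from zero.

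\begin{lem}\label{scheme}
If $d$ is low for $\Omega$ and $a\lr d$, then $a=f(d)$ for some scheme $f$.
\end{lem}
\begin{proof}
By Lemma \ref{basic} and (c), $a$ has a $d$-computable approximation $(a_r)$ of finite cost. Let $r_0=0$. Let $r_{i+1}$ be the least $r>r_i$ such that $a_{r_i}\restr r_i$ is computed from $d\restr r$ within $r$ steps. Put
\[
f(d\restr s)=(a_{r_i}\restr r_i)\,0^{s-r_i}\quad\text{for }r_{i+1}\leq s<r_{i+2},
\]
and $f(d\restr s)=0^s$ for $s<r_1$. The same instructions define a primitive recursive map on all strings.

Along $d$, changes occur only at the stages $r_{i+2}$. The cost of such a stage is at most $\lambda_{r_{i+2}}-\lambda_{r_i}$ plus the cost of $(a_r)$ during $(r_i,r_{i+1}]$. So the total cost is finite. Choose $s_0$ such that the cost after $s_0$ is less than 1. On strings of length at most $s_0$, replace the values of $f$ by the prefixes of $f(d\restr s_0)$. The resulting scheme has limit $a$ along $d$.
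\end{proof}

\subsection{Rules}
The \emph{type} of a position $q$ is the exponent of 2 in $\ell(q)+1$. For a string or real $x$, let $x^{[i]}$ be obtained by setting to 0 all bits at positions of type $\geq i$. Put $x^{[\infty]}=x$. The required cone will consist of the degrees of $d^{[0]},d^{[1]},\dots,d^{[\infty]}$.

\begin{defi}
A \emph{rule} at a position $q$ of type $i$ is a function $\gamma_q:2^q\to\{0,1\}$ whose value at $\tau$ depends only on $\tau^{[i+1]}$. A string or real $x$ \emph{obeys} it if $x(q)=\gamma_q(x\restr q)$.

A \emph{selector} $\gamma$ consists of a rule at every position. For a string $\tau$, let $\tau^\gamma$ be the real extending $\tau$ that obeys $\gamma_q$ for all $q\geq|\tau|$. Let $x_\gamma$ be this real when $\tau$ is empty.
\end{defi}
A rule is a table with one bit for each string $\tau^{[i+1]}$. We give selectors the measure in which all table entries are independent fair bits.

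The construction will \emph{fix} a rule at $q$ at the stage when $q$ closes. Let $\Gamma_s$ be the set of selectors that agree with the rules fixed by stage $s$. Let $\EE_s$ denote expectation over $\Gamma_s$. Let $T_p$ be the set of strings of length $p$ that obey the rules fixed by stage $p$, so that $|T_p|=2^{\ell(p)}$.

Suppose that $p$ is open at $s$. Then the same numbers below $p$ are open at $p$ and at $s$. Over $\Gamma_s$, the string $x_\gamma\restr p$ is therefore uniform on $T_p$, and it is independent of the rules at positions $\geq p$. So for bounded measurable $H$,
\begin{equation}\label{average}
\EE_s\,H(x_\gamma)=2^{-\ell(p)}\sum_{\tau\in T_p}\EE_s\,H(\tau^\gamma).
\end{equation}

\subsection{Counting the marked branches}
There are two kinds of \emph{requirements}: schemes $f$, and pairs $(i,f)$ with $i\in\Nat$. They mark reals only at stages $s$ of level at least 3. Write $\ell(s)=k+3$, and let $p$ be the number of level $k$ that is open at $s$.

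\begin{defi}
Two reals $x,x'$ are \emph{close at $s$} for $f$ if $f(x\restr s)\neq f(x'\restr s)$ and their first difference $j$ satisfies
\[
\theta_{k+3}\leq\lambda_s-\lambda_j\leq\theta_{k+1}.
\]
Join $\tau,\tau'\in T_p$ by an edge if $\tau^\gamma,\tau'^\gamma$ are close at $s$ for some $\gamma\in\Gamma_s$. Compute a maximal matching $M_s$ of this graph.
\begin{itemize}
\item The requirement $f$ \emph{marks} $x$ at $s$ if $x\restr p$ belongs to a pair in $M_s$.
\item The requirement $(i,f)$ \emph{marks} $x$ at $s$ if $f(x^{[i]}\restr s)$ agrees with $x$ at all positions below $p$ of type $i$.
\end{itemize}
\end{defi}
For a requirement $e$, let $m^e_s(x)=|J_s|$ if $e$ marks $x$ at $s$, and $m^e_s(x)=0$ otherwise.

\begin{lem}\label{potential}
However the rules are fixed, for each requirement $e$ there are a rational $\kappa_e>0$ and rational-valued functions $Z^e_s:\Gamma_s\to[-1,1]$ such that
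\[
\EE_sZ^e_s\geq0\qquad\text{and}\qquad
\sum_{s\leq R}Z^e_s(\gamma)\leq1-\kappa_e\sum_{s\leq R}m^e_s(x_\gamma)\quad\text{for all $R$ and $\gamma\in\Gamma_R$.}
\]
The function $Z^e_s$ depends only on $\gamma_0,\dots,\gamma_{s-1}$. It and $\kappa_e$ are computed uniformly from $e$, $s$ and the rules fixed by stage $s$.
\end{lem}
\begin{proof}
First let $e=(i,f)$. Over $\Gamma_s$, the bits of $x_\gamma$ at the open positions below $s$ are independent and fair. Those of type less than $i$ determine $x_\gamma^{[i]}\restr s$. At least $N_k=\lfloor k/2^{i+1}\rfloor$ open positions below $p$ have type $i$. So $x_\gamma$ is marked at $s$ with probability at most $2^{-N_k}$. Take $\kappa_e=2^{-i-2}$ and
\[
Z^e_s=\kappa_e\big(2^{-N_k}|J_s|-m^e_s(x_\gamma)\big),
\]
with $Z^e_s=0$ when $\ell(s)<3$. This works because the intervals of each level are disjoint and $\sum_k2^{-N_k}=2^{i+2}$.

Now let $e=f$. Let $X_s(\gamma)$ be $2^{-k}$ times the number of pairs $\{\tau,\tau'\}\in M_s$ for which $\tau^\gamma,\tau'^\gamma$ are close at $s$. Put $X_s=0$ when $\ell(s)<3$. Only three positions in $[p,s)$ are open at $s$. So for each pair in $M_s$, closeness can be ensured by prescribing at most six table entries. The probability that $x_\gamma$ is marked is $2^{1-k}|M_s|$. Hence
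\begin{equation}\label{realize}
|J_s|\,\EE_sX_s\geq2^{-7}\,\EE_s\,m^e_s(x_\gamma).
\end{equation}

Define $\phi_k(c)=\min(c,\theta_k)$ for $c\geq\theta_{k+3}$, and $\phi_k(c)=0$ otherwise. Then $\sum_k\phi_k(c)\leq5c$. Indeed, the first three nonzero terms are each at most $c$, and the remaining terms have sum at most $2c$. Put
\[
Y_r(\gamma)=\sum_{p\text{ open at }r}2^{-\ell(p)}\sum_{\tau\in T_p}\phi_{\ell(p)}\big(\cost_r(\tau^\gamma)\big).
\]
Then $0\leq Y_r\leq2$, and by \eqref{average},
\begin{equation}\label{compensate}
\EE_rY_r\leq5\,\EE_r\,\cost_r(x_\gamma).
\end{equation}
We claim that for all $R$ and $\gamma\in\Gamma_R$,
\begin{equation}\label{charge}
\sum_{s\leq R}|J_s|\,X_s(\gamma)\leq1+\sum_{r\leq R}Y_r(\gamma).
\end{equation}

Fix $p\leq R$ of level $k$. An \emph{event} consists of a stage $s\leq R$ of level $k+3$ at which $p$ is open, and a pair $\{\tau,\tau'\}\in M_s$ such that $\tau^\gamma,\tau'^\gamma$ are close at $s$. Attach to it the interval $I_s=[\lambda_s-\theta_{k+3},\lambda_s)$. If $j$ is the first difference in the event, then
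\[
I_s\subseteq[\lambda_j,\lambda_j+\theta_{k+1}].
\]
Different stages give disjoint intervals. The contribution of $p$ to the left side of \eqref{charge} is $2^{-k}$ times the sum of the lengths attached to the events.

Call an event \emph{paid} if $f$ changes at $j$, along $\tau^\gamma$ or $\tau'^\gamma$, at some stage $r\in(s,R]$ at which $p$ is open. Charge it to one such stage and string. Since $M_s$ is a matching, the events charged to a given $(r,\tau)$ have different stages. With $c=\cost_r(\tau^\gamma)$, their intervals lie in $[\lambda_r-c,\lambda_r]$. There are at most $\theta_k/\theta_{k+3}$ of them, and none if $c<\theta_{k+3}$. So their total length is at most $\phi_k(c)$. Summing over $p$, $r$ and $\tau$, the paid events contribute at most $\sum_{r\leq R}Y_r$.

Next fix a pair, and let $j$ be the first difference in its earliest unpaid event. At every later event of this pair the two values still differ at $j$, so the first difference is at most $j$. Hence the intervals of all unpaid events of the pair lie in $[\lambda_j,\lambda_j+\theta_{k+1}]$. There are fewer than $4^k$ pairs, and at most $1/\theta_k$ numbers $p$ of level $k$. So the unpaid events contribute at most
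\[
\sum_k2^{-k}\cdot4^k\cdot\theta_{k+1}/\theta_k=1/2.
\]
This proves \eqref{charge}. Finally take $\kappa_e=2^{-7}/6$ and
\[
Z^e_s=\tfrac16\Big(|J_s|X_s-Y_s+5\,\cost_s(x_\gamma)-2^{-7}m^e_s(x_\gamma)\Big).
\]
Its expectation is nonnegative by \eqref{realize} and \eqref{compensate}. The bound on the sums follows from \eqref{charge} and $\sum_s\cost_s(x_\gamma)\leq1$.
\end{proof}

\subsection{The construction}
Number the requirements effectively, and put
\[
S_s=\sum_e2^{-e-1}\sum_{r\leq s}Z^e_r.
\]
At stage $s+1$, finitely many positions close. The average of $\EE_{s+1}S_s$ over all choices of rules at these positions is $\EE_sS_s$. These numbers are computable reals. So we can effectively fix rules for which
\[
\EE_{s+1}S_s>\EE_sS_s-2^{-s-1}.
\]
Let $\QQ$ be the \pz class of reals $x$ that obey all rules ever fixed, and satisfy
\[
\sum_sm^e_s(x)\leq2^{e+2}/\kappa_e\quad\text{for every }e.
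\]

By Lemma \ref{potential} and induction, $\EE_RS_R\geq-1$. So for each $R$ some $\gamma\in\Gamma_R$ has $S_R(\gamma)\geq-1$. For this $\gamma$, Lemma \ref{potential} gives
\[
\sum_e2^{-e-1}\kappa_e\sum_{s\leq R}m^e_s(x_\gamma)\leq2.
\]
Thus $x_\gamma$ meets the conditions defining $\QQ$ up to stage $R$. By compactness, $\QQ$ is nonempty.

\subsection{Remaining proof for Theorem \ref{chain}}
Let $d\in\QQ$ be low for $\Omega$. The intervals $J_s$ at which a given requirement marks $d$ form a Solovay test relative to $d$. Hence
\begin{equation}\label{unmarked}
\text{each requirement marks $d$ at only finitely many of the stages $u_k$.}
\end{equation}
Fix a scheme $f$. Call $x$ \emph{$n$-settled} for $f$ if $\cost_r(x)<\Omega-\lambda_r$ for all $r>u_n$. The intervals $[\lambda_r,\lambda_r+\cost_r(x)]$ form a Solovay test relative to $x$. So every low for $\Omega$ real is $n$-settled for all large $n$.

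\begin{lem}\label{settle}
Suppose that $x$ is $n$-settled, $k\geq n$ and $\Omega-\lambda_j>\theta_{k+2}$. Then $j<u_{k+2}$, and $f(x\restr u_{k+3})$ agrees with $f(x)$ on $[0,j]$.
\end{lem}
\begin{proof}
We have $\lambda_j<\Omega-\theta_{k+2}<\lambda_{u_{k+2}}$, so $j<u_{k+2}$. A change in $[0,j]$ at a stage $r>u_{k+3}$ would cost at least
\[
\lambda_r-\lambda_j>\theta_{k+2}-\theta_{k+3}>\theta_{k+3}>\Omega-\lambda_r.\qedhere
\]
\end{proof}

\begin{lem}\label{strict}
$d^{[i]}<_{LR}d^{[i+1]}$ for all $i\in\Nat$.
\end{lem}
\begin{proof}
Clearly $d^{[i]}\leq_Td^{[i+1]}$. If the degrees were equal, Lemma \ref{scheme} would give a scheme $f$ with $f(d^{[i]})=d^{[i+1]}$. There are infinitely many $k$ with $\Omega-\lambda_{u_k}>\theta_{k+2}$. Otherwise $(\lambda_{u_k})$ would be eventually constant, and $\Omega$ would be rational. For each large such $k$, Lemma \ref{settle} applied to $d^{[i]}$ shows that $(i,f)$ marks $d$ at $u_{k+3}$. This contradicts \eqref{unmarked}.
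\end{proof}

Let $\KK_n$ be the class of reals that obey all fixed rules, are $n$-settled for $f$, and are not marked by $f$ at $u_{k+3}$ for any $k\geq n$. This is a $\Pi^0_1(\emptyset')$ class, and it contains $d$ for large $n$. By Lemma \ref{settle}, on $\KK_n$ each bit of $f(x)$ is computed from a prefix of $x$ whose length is computable from $\emptyset'$.

\begin{lem}\label{gap}
Let $x,x'\in\KK_n$ and $m\geq n$. Suppose that $x^{[i]}=x'^{[i]}$, and that $x,x'$ differ at a position below $u_m$ of type $i$. If $f(x)\neq f(x')$, then their first difference $j$ satisfies $\Omega-\lambda_j>\theta_{m+1}$.
\end{lem}
\begin{proof}
Otherwise $\theta_{k+2}<\Omega-\lambda_j\leq\theta_{k+1}$ for some $k\geq m$. Let $s=u_{k+3}$. By Lemma \ref{settle}, $j$ is the first difference between $f(x\restr s)$ and $f(x'\restr s)$. Also
\[
\theta_{k+3}<\theta_{k+2}-\theta_{k+3}<\lambda_s-\lambda_j\leq\theta_{k+1}.
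\]
So $x,x'$ are close at $s$.

At each of the positions $u_k,u_{k+1},u_{k+2}$ there is a rule obeyed by both $x$ and $x'$. If the type of the position is less than $i$, the two reals have the same bit there. If it is at least $i$, they consult different table entries. All other positions in $[u_k,s)$ are closed at $s$, and both reals obey the rules fixed there.

So the distinct strings $x\restr u_k$ and $x'\restr u_k$ are joined by an edge at stage $s$. Since $M_s$ is maximal, one of them is matched. Then $x$ or $x'$ is marked at $s$, contrary to the definition of $\KK_n$.
\end{proof}

Now let $a\lr d$, and let $\alpha\in\Nat\cup\{\infty\}$ be least with $a\lr d^{[\alpha]}$. We show that $d^{[\alpha]}\lr a$. Choose $f$ and $n$ with $f(d)=a$ and $d\in\KK_n$. We claim that
\begin{equation}\label{fibre}
x'\in\KK_n\ \text{ and }\ f(x')=a\quad\Longrightarrow\quad x'^{[\alpha]}=d^{[\alpha]}.
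\end{equation}
Suppose that $x'$ is a counterexample. Let $i<\alpha$ be the least type of a position where $x'$ and $d$ differ. Choose $m\geq n$ such that one such position of type $i$ is below $u_m$. Consider the class
\[
\{x\in\KK_n: x\restr u_{m+3}=d\restr u_{m+3}\ \text{ and }\ x^{[i]}=d^{[i]}\}.
\]
For $x$ in this class, Lemma \ref{settle} shows that $f(x)$ agrees with $f(d)=f(x')$ at every $j$ with $\Omega-\lambda_j>\theta_{m+2}$. By Lemma \ref{gap} it follows that $f(x)=f(x')=a$.

So $f$ has the constant value $a$ on a nonempty $\Pi^0_1(d^{[i]}\oplus\emptyset')$ class. By compactness, $a\preccurlyeq d^{[i]}$. Then $a\lr d^{[i]}$ by Lemma \ref{basic}, contrary to the choice of $\alpha$. This proves \eqref{fibre}.

The class $\{x\in\KK_n:f(x)=a\}$ is a nonempty $\Pi^0_1(a\oplus\emptyset')$ class. So \eqref{fibre} and compactness give $d^{[\alpha]}\preccurlyeq a$. By Lemma \ref{basic}, $a\equiv_{LR}d^{[\alpha]}$. Together with Lemma \ref{strict}, this shows that $\cone d$ has order type $\omega+1$.

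A $\PA$ real computes a member of $\QQ$. If the $\PA$ real is low for $\Omega$, so is that member. \qed

\section{Remaining proof for Theorems \ref{main} and \ref{defin}}\label{remaining}
Let $\chi(\dg d)$ be the first-order formula which says:
\begin{enumerate}[(1)]
\item $\dg d\neq\dg0$ and $\cone d$ is linearly ordered;
\item each $\dg a<\dg d$ has an immediate successor in $\cone d$, which is strictly below $\dg d$;
\item for each $\dg c$, the set $\{\dg a<\dg d:\dg a\leq\dg c\}$ either contains all $\dg a<\dg d$ or has a greatest element.
\end{enumerate}

\begin{lem}\label{standard}
$\chi(\dg d)$ holds iff $\cone d$ has order type $\omega+1$.
\end{lem}
\begin{proof}
A cone of type $\omega+1$ clearly satisfies $\chi$. Conversely, assume $\chi(\dg d)$. We do not yet know that $\cone d$ is countable, so Corollary \ref{ideal} is not available. We use category instead.

Let $\dg z_0=\dg0$ and let $\dg z_{n+1}$ be the successor of $\dg z_n$. Each $\dg z_n$ has a finite cone, so it is low for $\Omega$. By Lemma \ref{basic}, $z_0\oplus\dots\oplus z_n\equiv_{LR}z_n$. Call $\dg a<\dg d$ \emph{infinite} if it is above all $\dg z_n$. Suppose for a contradiction that an infinite degree exists.

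Form the reals $c_G$ from $(z_n)$ as in Lemma \ref{generic}, and let
\[
\mathcal A=\{(G,G')\in\GG^2:\exists x<_{LR}d\ (x\lr c_G\ \text{ and }\ x\not\lr c_{G'})\}.
\]
This set is analytic, so it has the Baire property. Since $\cone d$ is linearly ordered, $\mathcal A$ never contains both $(G,G')$ and $(G',G)$.

Every $c_G$ is above all $z_n$. So by (3) it is above some infinite degree $\dg x$. By Lemma \ref{generic}, $x\not\lr c_{G'}$ for comeager many $G'$. Thus every vertical section of $\mathcal A$ is comeager. By the Kuratowski--Ulam theorem \citep[see][]{Kechris}, $\mathcal A$ is comeager. Then so is its mirror image, and the two sets intersect. This is a contradiction.
\end{proof}

\textbf{Proof of Theorem \ref{defin}.}
We claim that $\dg b$ is low for $\Omega$ iff there are $\dg d$ and $\bar{\dg p}$ such that $\chi(\dg d)$ holds and $\rho_2(\cdot,\cdot\,;\bar{\dg p})$ defines an injection from $\cone b$ into $\cone d$. This condition is first-order.

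If it holds, then $\cone b$ is countable by Lemma \ref{standard}. So $\dg b$ is low for $\Omega$ by (f).

Conversely, let $b$ be low for $\Omega$. By (e), choose $d\in\QQ$ such that $b\oplus d$ is low for $\Omega$. Theorem \ref{chain} gives $\chi(\dg d)$. Since $\cone b$ is countable, there is an injection from it into $\cone d$. Its graph is a relation on the cone of $b\oplus d$, so it is defined by $\rho_2$ by Theorem \ref{coding}. \qed

\textbf{Proof of Theorem \ref{main}.}
Some degree satisfies $\chi$, by Theorem \ref{chain} and (e). For any such $\dg d$, the cone $\cone d$ is countably infinite and $\dg d$ is low for $\Omega$. Each tuple of parameters defines, through $\rho_n$, an $n$-ary relation on $\cone d$. By Theorem \ref{coding}, all relations arise in this way. So full second-order logic over $\cone d$ translates effectively into first-order logic over $\DD$.

A sentence $\sigma$ of second-order arithmetic is true iff a countably infinite set carries relations that satisfy both the second-order Peano axioms and $\sigma$. Translate this statement, and quantify existentially over $\dg d$ with $\chi(\dg d)$. This gives a one-one reduction of true second-order arithmetic to the theory of $\DD$.

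There is a one-one reduction in the other direction because $\lr$ is arithmetical. By Myhill's theorem, the two theories are computably isomorphic. \qed

\section{Conclusion and discussion}\label{concl}
The order of relative randomness has a theory as complex as that of the Turing degrees, and it recognizes lowness for $\Omega$. By Theorems \ref{defin} and \ref{coding} it also recognizes every second-order property of a countable cone, such as being finite or well-founded.

Complete theories of arithmetic also give a short negative answer to a question of Turetsky \citep{Open}. He asked whether an LR degree between the degrees of two randoms must contain a random. Every $\PA$ real computes a random and, by the Ku\v{c}era--G\'acs theorem, is computed by one. So the following suffices.

\begin{prop}
If a $\PA$ real $z$ is low for $\Omega$, then its LR degree contains no random.
\end{prop}
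\begin{proof}
By \citet{Levin}, as formulated by \citet{BP}, there is a computable $l$ such that the set $P_n$ of $l(n)$-bit prefixes of $\PA$ reals satisfies $\sum_{\sigma\in P_n}2^{-K(\sigma)}=O(2^{-n})$. Since $\int2^{-K^y(\sigma)}dy=O(2^{-K(\sigma)})$, the function
\[
y\mapsto\sum_n2^{n/2}\sum_{\sigma\in P_n}2^{-K^y(\sigma)}
\]
is integrable. It is lower semicomputable in $\emptyset'$, so it is finite at every $\emptyset'$-random $y$.

A random $y\equiv_{LR}z$ would be low for $\Omega$, and hence $\emptyset'$-random by van Lambalgen's theorem. But (a) gives $K^y(z\restr l(n))\leq2\log n+O(1)$, so the sum diverges at $y$.
\end{proof}

Our coding describes the isomorphism type of a countable cone, but it does not recover a representative of a given degree. We leave open:
\begin{enumerate}[(i)]
\item Are the degrees of random reals, or of $\PA$ reals, definable in $\DD$?
\item Does every automorphism of $\DD$ fix the degrees that are low for $\Omega$? Rigidity of the Turing degrees was recently announced \citep{OpenAI}.
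\item What is the complexity of the theory of the LR degrees below that of $\emptyset'$?
\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem[Barmpalias(2010)]{Barm}
G.~Barmpalias. Elementary differences between the degrees of unsolvability and degrees of compressibility. \emph{Ann. Pure Appl. Logic}, 161, 2010.
\bibitem[Barmpalias and Lewis(2011)]{BL}
G.~Barmpalias and A.~E.~M. Lewis. Chaitin's halting probability and the compression of strings using oracles. \emph{Proc. R. Soc. A}, 467, 2011.
\bibitem[Barmpalias and Wang(2022)]{BW}
G.~Barmpalias and W.~Wang. Randomness below complete theories of arithmetic. arXiv:2206.04996, 2022.
\bibitem[Barmpalias et~al.(2008)]{BLS}
G.~Barmpalias, A.~E.~M. Lewis, and M.~Soskova. Randomness, lowness and degrees. \emph{J. Symb. Log.}, 73, 2008.
\bibitem[Barmpalias et~al.(2010)]{BLN}
G.~Barmpalias, A.~E.~M. Lewis, and K.~M. Ng. The importance of \pz classes in effective randomness. \emph{J. Symb. Log.}, 75, 2010.
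\bibitem[Barmpalias et~al.(2026)]{Open}
G.~Barmpalias, S.~Gao, J.~He, T.~Kihara, A.~Nies, T.~Slaman, C.-M. Tran, D.~Turetsky, P.~Welch, L.~Yu, and H.~Zhang. Open problems in mathematical logic. arXiv:2608.26628, 2026.
\bibitem[Bienvenu and Porter(2016)]{BP}
L.~Bienvenu and C.~P. Porter. Deep \pz classes. \emph{Bull. Symb. Log.}, 22, 2016.
\bibitem[Bienvenu et~al.(2015)]{BDNM}
L.~Bienvenu, R.~Downey, A.~Nies, and W.~Merkle. Solovay functions and their applications in algorithmic randomness. \emph{J. Comput. System Sci.}, 81, 2015.
\bibitem[Downey and Hirschfeldt(2010)]{DH}
R.~Downey and D.~Hirschfeldt. \emph{Algorithmic Randomness and Complexity}. Springer, 2010.
\bibitem[Downey et~al.(2005)]{DHMN}
R.~Downey, D.~Hirschfeldt, J.~S. Miller, and A.~Nies. Relativizing Chaitin's halting probability. \emph{J. Math. Log.}, 5, 2005.
\bibitem[Erd\H{o}s and Selfridge(1973)]{ES}
P.~Erd\H{o}s and J.~L. Selfridge. On a combinatorial game. \emph{J. Combin. Theory Ser. A}, 14, 1973.
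\bibitem[Groszek and Slaman(1997)]{GS}
M.~Groszek and T.~Slaman. \pz classes and minimal degrees. \emph{Ann. Pure Appl. Logic}, 87, 1997.
\bibitem[Hirschfeldt et~al.(2007)]{HNS}
D.~Hirschfeldt, A.~Nies, and F.~Stephan. Using random sets as oracles. \emph{J. Lond. Math. Soc.}, 75, 2007.
\bibitem[Kechris(1995)]{Kechris}
A.~Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.
\bibitem[Kjos-Hanssen et~al.(2012)]{KMS}
B.~Kjos-Hanssen, J.~S. Miller, and R.~Solomon. Lowness notions, measure and domination. \emph{J. Lond. Math. Soc.}, 85, 2012.
\bibitem[Levin(2013)]{Levin}
L.~A. Levin. Forbidden information. \emph{J. ACM}, 60, 2013.
\bibitem[Miller(2009)]{Miller}
J.~S. Miller. The $K$-degrees, low for $K$ degrees, and weakly low for $K$ sets. \emph{Notre Dame J. Formal Logic}, 50, 2009.
\bibitem[Nerode and Shore(1980)]{NS}
A.~Nerode and R.~Shore. Second order logic and first order theories of reducibility orderings. In \emph{The Kleene Symposium}. North-Holland, 1980.
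\bibitem[Nies(2005)]{Nies05}
A.~Nies. Lowness properties and randomness. \emph{Adv. Math.}, 197, 2005.
\bibitem[Nies(2017)]{NiesCost}
A.~Nies. Calculus of cost functions. In \emph{The Incomputable}. Springer, 2017. arXiv:1703.01577.
\bibitem[Nies et~al.(2005)]{NST}
A.~Nies, F.~Stephan, and S.~Terwijn. Randomness, relativization and Turing degrees. \emph{J. Symb. Log.}, 70, 2005.
\bibitem[OpenAI(2026)]{OpenAI}
OpenAI. Rigidity of the Turing degrees. Preprint, github.com/openai/math, 2026.
\bibitem[Porter(2015)]{Porter}
C.~P. Porter. Trivial measures are not so trivial. arXiv:1503.06332, 2015.
\bibitem[Simpson(1977)]{Simpson}
S.~G. Simpson. First-order theory of the degrees of recursive unsolvability. \emph{Ann. of Math.}, 105, 1977.
\bibitem[Slaman and Woodin(1986)]{SW}
T.~Slaman and W.~H. Woodin. Definability in the Turing degrees. \emph{Illinois J. Math.}, 30, 1986.
\bibitem[Spector(1956)]{Spector}
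C.~Spector. On degrees of recursive unsolvability. \emph{Ann. of Math.}, 64, 1956.
\bibitem[Wang(2026)]{Wang}
Y.~Wang. Incompatibility and the existential theory of the $K$-degrees. arXiv:2611.38265, 2026.
\end{thebibliography}
\end{document}
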